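\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Log-concavity and differentiability of Pickands constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
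{\bf Abstract:} Let $\HH_\alpha$ be the Pickands constant, that is, the value at $0$ of the
Berman function of fractional Brownian motion with Hurst parameter $\alpha/2$. We show that
generalised Pickands constants are log-concave in the variogram, and that
$\alpha\mapsto\HH_\alpha$ is continuously differentiable on $(0,2)$. We give explicit lower and
upper bounds for $\HH_\alpha$ which agree to first order at $\alpha=1$. They prove the expansion
$$\HH_\alpha=1-\gE(\alpha-1)+O((\alpha-1)^2),$$
with $\gE$ Euler's constant, found by Delorme, Rosso and Wiese by perturbation theory. We also
show that $\sqrt\pi\,\HH_{2-\ve}=1+\frac14\ve\ln(1/\ve)+O(\ve)$. As a consequence, $\HH_\alpha$
is strictly larger than its classical conjectured value $1/\Gamma(1/\alpha)$ for every
$\alpha\in(0,1)\cup(1,1.1]$ and for all $\alpha<2$ close to $2$.
\end{quote}

{\bf Key Words:} Pickands constants; Berman functions; fractional Brownian motion; log-concavity

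{\bf AMS Classification:} Primary 60G15; secondary 60G22, 60G70

\section{Introduction}
Let $V(t),t\in\R$ be a centered Gaussian process with stationary increments, continuous sample
paths and $V(0)=0$. Write $v(t)=\Var(V(t))/2$ for its variogram and put $Z(t)=e^{V(t)-v(t)}$. The
generalised Pickands constants are
$$
\HH^\delta(v)=\lim_{T\to\infty}\frac1T\,\E{\sup_{t\in[0,T]\cap\delta\Z}Z(t)},\qquad\delta\ge0,
$$
where $0\Z=\R$, and we set $\HH(v)=\HH^0(v)$. For $v(t)=|t|^\alpha$, $\alpha\in(0,2]$, we denote
$V$ by $V_\alpha$. Thus $V_\alpha/\sqrt2$ is a standard fractional Brownian motion (fBm) with Hurst
parameter $\alpha/2$. The number $\HH_\alpha=\HH(|\cdot|^\alpha)$ is the constant in Pickands'
theorem \cite{Pic} on the tail of the supremum of a stationary Gaussian process.

Pickands constants are the values at $0$ of the Berman functions, which describe sojourns above a
high level, see \cite{Ber}. D\c{e}bicki, Hashorva and Michna \cite{DHM} derived representations,
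bounds and approximations for these functions and simulated them for a range of Hurst parameters.
Simulation is needed because even at $0$ the only known values are $\HH_1=1$ and
$\HH_2=1/\sqrt\pi$. This paper concerns three questions about the function
$\alpha\mapsto\HH_\alpha$.

The first is its regularity. D\c{e}bicki \cite{Deb} proved continuity. By a perturbative
path-integral calculation, Delorme, Rosso and Wiese \cite{DRW} obtained
\begin{equation}\label{drw}
\HH_\alpha=1-\gE(\alpha-1)+O((\alpha-1)^2),\qquad\alpha\to1,
\end{equation}
where $\gE$ is Euler's constant. Bisewski, D\c{e}bicki and Rolski \cite{BDR} proved that
$T^{-1}\mathbb E\{\sup_{[0,T]}Z\}$ is differentiable at $\alpha=1$ for fixed $T$, and computed that
the derivative tends to $-\gE$ as $T\to\infty$. As they point out, \eqref{drw} requires the two
limits in the opposite order.

The second is to bound $\HH_\alpha$ accurately. Upper estimates are given in \cite{Shao,DK}.
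Berman's representation yields $\HH_\alpha\ge\Gamma(1/\alpha)/(4\Gamma(2/\alpha))$, see
\cite{DHPM,DHM}, which loses a factor $4$ at $\alpha=1$.

The third is the classical conjecture $\HH_\alpha=1/\Gamma(1/\alpha)$, see \cite{BM,DM}. This formula
is correct for $\alpha=1,2$ and is consistent with \eqref{drw}. Harper \cite{Har} disproved it for
sufficiently small $\alpha$, and the simulations of Dieker and Yakir \cite{DY} speak against it for
$\alpha$ between $1.6$ and $1.8$.

We prove \eqref{drw} and the continuous differentiability of $\HH_\alpha$ on $(0,2)$. Our bounds
determine $\HH_\alpha$ to about one per cent for $|\alpha-1|\le0.1$. We disprove the conjectured
formula at every $\alpha<1$, and in punctured neighbourhoods of both points where it holds. Two
tools are used. One is a concavity property of $\ln\HH(v)$ for general variograms. The other is a
coupling of fBm's with different Hurst parameters, which Bisewski \cite{Bis}, building on
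\cite{BDR}, used to bound expected suprema from below.

Section 2 states the concavity theorem, the bounds and the differentiability result. Section 3 treats
$\alpha$ close to $2$ and the conjecture. Section 4 contains the proofs.

\section{Main Results}
Let $\mathcal V$ be the convex cone of the variograms $v$ of processes $V$ as above for which
$\liminf_{t\to\infty}v(t)/t^a>0$ for some $a>0$. This growth condition is {\bf A2} of \cite{DHM}.

\begin{theo}\label{T1}
Let $v_0,v_1,v_*\in\mathcal V$ satisfy $v_*\ge\sqrt{v_0v_1}$, and set
$$v_s=(1-s)^2v_0+2s(1-s)v_*+s^2v_1 .$$
Then for every $\delta\ge0$ the function $s\mapsto\ln\HH^\delta(v_s)$ is concave on $[0,1]$.
\end{theo}

\begin{remark}
The choice $v_*=(v_0+v_1)/2$ is always allowed and gives $v_s=(1-s)v_0+sv_1$. Hence $\HH^\delta$ is
log-concave on the whole cone $\mathcal V$. If $\sqrt{v_0v_1}\in\mathcal V$, as for two fBm's, we may
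take $v_*=\sqrt{v_0v_1}$. This gives log-concavity in the standard deviation, since then
$\sqrt{v_s}=(1-s)\sqrt{v_0}+s\sqrt{v_1}$.
\end{remark}

Define for $\alpha\in(0,2)$
\begin{align*}
L(\alpha)&=\left(\frac{2\,\Gamma(1+\alpha)\sin(\pi\alpha/2)}
{\Gamma\bigl(\frac{3+\alpha}2\bigr)^2\bigl(1+\sin(\pi\alpha/2)\bigr)}\right)^{1/\alpha}
\exp\left(\frac{\gE}2\Bigl(\frac1\alpha-\alpha\Bigr)\right),\\
U(\alpha)&=\frac4{e^2}\left(\frac{e\,\Gamma(1+\alpha/2)}{\sqrt\pi}\right)^{2/\alpha}.
\end{align*}

\begin{theo}\label{T2}
For all $\alpha\in(0,2)$ we have $L(\alpha)\le\HH_\alpha\le U(\alpha)$.
\end{theo}

The two bounds are tangent to each other at $\alpha=1$, which gives the second claim of the next result.

\begin{theo}\label{T3}
The function $\alpha\mapsto\HH_\alpha$ is continuously differentiable on $(0,2)$, and \eqref{drw} holds.
\end{theo}

\section{Behaviour of $\HH_\alpha$ near $2$ and its approximation by $1/\Gamma(1/\alpha)$}
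Differentiability does not extend to $\alpha=2$, where the slope is infinite.

\begin{theo}\label{T4}
As $\ve\downarrow0$,
$$\HH_{2-\ve}=\frac1{\sqrt\pi}\Bigl(1+\frac\ve4\ln\frac1\ve+O(\ve)\Bigr).$$
\end{theo}

Theorems \ref{T2} and \ref{T4} allow us to compare $\HH_\alpha$ with its conjectured value.

\begin{theo}\label{T5}
There exists $\ve_0>0$ such that
\begin{equation}\label{conj}
\HH_\alpha>\frac1{\Gamma(1/\alpha)}
\end{equation}
for all $\alpha\in(0,1)\cup(1,1.1]\cup(2-\ve_0,2)$.
\end{theo}

Since $L(\alpha)\to0$ as $\alpha\uparrow2$, we add a lower bound which is exact at $\alpha=2$.

\begin{prop}\label{P1}
For all $\alpha\in(0,2]$ we have $\HH_\alpha\ge\alpha/(2\Gamma(1/\alpha))$.
\end{prop}

\begin{remark}
(i) We expect \eqref{conj} to hold for all $\alpha\notin\{1,2\}$, but we have not proved it for
$1.1<\alpha\le2-\ve_0$.

(ii) Proposition \ref{P1} improves the bound of \cite{DHPM} for every $\alpha$, by the factor
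$\Gamma(1+2/\alpha)/\Gamma(1+1/\alpha)^2$. Further,
$(L(\alpha)\Gamma(1/\alpha))^\alpha\to4e^{\gE/2-1}>1.96$ as $\alpha\downarrow0$, while the
corresponding constant in \cite{Har} is $1.1527$.
\end{remark}

\begin{example}
In the following table $L$ is rounded down and $U$ is rounded up.
\begin{center}
\begin{tabular}{l|cccccc}
$\alpha$&0.5&0.8&0.9&1.1&1.2&1.5\\ \hline
lower bound of \cite{DHPM}&0.042&0.170&0.212&0.283&0.313&0.379\\
$L(\alpha)$&1.164&1.112&1.057&0.942&0.885&0.709\\
$U(\alpha)$&2.022&1.170&1.070&0.951&0.916&0.856\\
$1/\Gamma(1/\alpha)$&1.000&1.103&1.056&0.942&0.886&0.738
\end{tabular}
\end{center}
\end{example}

\section{Further Results and Proofs}
Below $\varphi$ and $\Psi$ are the density and the survival function of the $N(0,1)$ law, and $c,C$ are
positive constants which may change from line to line.

If $\xi$ belongs to a centered Gaussian family, then weighting $\mathbb P$ by $e^{\xi-\Var(\xi)/2}$ adds
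to each member of the family its covariance with $\xi$. We call this {\it tilting}. In particular, under
the weight $Z(t)$ the process $Z(\cdot)/Z(t)$ has the law of $Z(\cdot-t)$. Hence for $v\in\mathcal V$
and a finite set $G\ni t$
\begin{equation}\label{tilt}
\E{Z(t);\,Z(t)=\max_GZ}=\pk{V\le v\text{ on }G-t}.
\end{equation}
Summing over $t\in G=[0,T]\cap\delta\Z$ and letting $T\to\infty$ gives the known formula (see \cite{DY}
for fBm)
\begin{equation}\label{disc}
\delta\HH^\delta(v)=\pk{V\le v\text{ on }\delta\Z},\qquad\delta>0.
\end{equation}
Set $\HH(v,T)=\mathbb E\{\sup_{[0,T]}Z\}$. This is subadditive in $T$, so $\HH(v)\le\HH(v,T)/T$. We also use the
following results.

{\bf F1} \cite{DHMc}. $\HH^\delta(v)\to\HH(v)$ as $\delta\downarrow0$.

{\bf F2} \cite[Thm 3.1]{DH}, \cite{DHN}. If $v\le\tilde v$ on $[0,T]$, then $\HH(v,T)\le\HH(\tilde v,T)$.

{\bf F3} \cite{Harge}. Let $\xi$ be a centered Gaussian vector, $K$ a convex set with
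$\pk{\xi\in K}>0$, and $m=\E{\xi\mid\xi\in K}$. Then $\E{\Phi(\xi-m)\mid\xi\in K}\le\E{\Phi(\xi)}$ for
every convex $\Phi\ge0$. For squares of linear functions this is due to Brascamp and Lieb \cite{BL}.

\subsection{Four lemmas}
The first lemma is the source of the concavity. Let $\Z_N=\Z/N\Z$. Every even function $v$ on $\Z_N$
with $v(0)=0$ can be written uniquely as
$$v(t)=\sum_{j=1}^{N-1}a_j\bigl(1-\cos(2\pi jt/N)\bigr),\qquad a_j=a_{N-j}.$$
Call $v$ {\it non-degenerate} if all $a_j$ are positive. In that case let $V(t),t\in\Z_N$ be centered
Gaussian with covariance $v(s)+v(t)-v(t-s)$. The vector $(V(t))_{t\ne0}$ has a density. Denote its
distribution function by $p$, and set $\theta(v)=p(v)=\pk{V\le v}$ and
\begin{equation}\label{nu}
\nu_t=\partial_tp(v)=\frac{e^{-v(t)/4}}{\sqrt{4\pi v(t)}}\,\pk{V\le v\mid V(t)=v(t)},\qquad t\neq0.
\end{equation}
Here $p$ itself depends on $v$. The function $\theta$ is smooth on the open set of non-degenerate $v$.

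\begin{lem}\label{L1}
If $v$ is non-degenerate and $g$ is even with $g(0)=0$, then
$$
D\ln\theta(v)[g]=\frac1{2\theta(v)}\sum_{t\ne0}\nu_tg(t),\qquad
D^2\ln\theta(v)[g,g]\le-\frac1{4\theta(v)}\sum_{t\ne0}\nu_t\frac{g(t)^2}{v(t)}.
$$
\end{lem}

\begin{proof}
Let $b_j$ be the coefficients of $g$, and let $q$ be the function with coefficients $b_j^2/a_j$. With
independent $N(0,1)$ variables $\xi_j,\xi_j'$ put
$e_j(t)=\xi_j\cos(2\pi jt/N)+\xi_j'\sin(2\pi jt/N)$ and
$$X=\sum_j\sqrt{a_j}\,e_j,\qquad Y=\sum_j\frac{b_j}{\sqrt{a_j}}\,e_j .$$
We take $V=X-X(0)$ and set $\tilde Y=Y-Y(0)$. Both $X$ and $Y$ are linear functions of $V$, and the law
of $(X,Y)$ is invariant under the shifts and reflections of $\Z_N$. The process $X+\eta Y$ has
variogram $v_\eta=v+2\eta g+\eta^2q$.

Let $Z_\eta(t)$ be $e^{X(t)+\eta Y(t)}$ divided by its mean. Splitting according to the location of the
maximum of $Z_\eta$ and tilting, we get $\E{\max Z_\eta}=N\theta(v_\eta)$ for small $\eta$. Splitting
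instead according to the location of the maximum of $X$, we get
\begin{equation}\label{split}
\theta(v_\eta)=\E{\max Z_\eta;\,V\le0}=p(v+\eta g)+R(\eta),
\end{equation}
where we used $\E{Z_\eta(0);V\le0}=p(v+\eta g)$, and
$$R(\eta)=\E{Z_\eta(0)\max_{t\ne0}\bigl(e^{V(t)+\eta\tilde Y(t)}-1\bigr)_+;\,V\le0}.$$
Let $\eta\downarrow0$. On $\{V\le0\}$ the $t$-th term of the maximum vanishes unless
$|V(t)|\le C\eta\|V\|$. As $V$ has a Gaussian density, replacing the maximum by the sum changes
$R(\eta)$ by $O(\eta^3)$. In the $t$-th summand substitute $V(t)=\eta y$, and use dominated convergence
and $\int_{-\infty}^0(y+x)_+dy=x_+^2/2$. The weight $Z_0(0)$ turns $(V,\tilde Y)$ into
$(V-v,\tilde Y-g)$. Therefore
\begin{equation}\label{rem}
\lim_{\eta\downarrow0}\frac{R(\eta)}{\eta^2}
=\frac12\sum_{t\ne0}\nu_t\,\E{(\tilde Y(t)-g(t))_+^2\;\middle|\;V(t)=v(t),\,V\le v}.
\end{equation}

Fix $t\ne0$ and put
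$$\Delta=\tilde Y(t)-\frac{g(t)}{v(t)}V(t),\qquad V^\circ(s)=V(s)-\frac{v(s)+v(t)-v(t-s)}{2v(t)}V(t).$$
The pair $(\Delta,V^\circ)$ is independent of $V(t)$, and $\Var(\Delta)=2(q(t)-g(t)^2/v(t))$. Given
$V(t)=v(t)$, we have $\tilde Y(t)-g(t)=\Delta$, and the condition $V\le v$ reads
\begin{equation}\label{face}
V^\circ(s)\le\tfrac12\bigl(v(s)+v(t-s)-v(t)\bigr),\qquad s\in\Z_N .
\end{equation}
The reflection $s\mapsto t-s$ of $(X,Y)$ sends $(\Delta,V^\circ)$ to $(-\Delta,V^\circ(t-\cdot))$ and
preserves \eqref{face}. So $\Delta$ is symmetric given \eqref{face}, and in particular centered. Since
\eqref{face} defines a convex set, {\bf F3} bounds the conditional expectation in \eqref{rem} by
$\Var(\Delta)/2$.

Comparing the terms of order $\eta$ in \eqref{split} gives the first claim. Gaussian distribution
functions are log-concave, so $\ln p(v+\eta g)\le\ln\theta(v)+\eta\sum_t\nu_tg(t)/\theta(v)$. Taking
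logarithms in \eqref{split} and comparing the terms of order $\eta^2$, we obtain
$$D\ln\theta(v)[q]+2D^2\ln\theta(v)[g,g]\le\frac1{2\theta(v)}\sum_{t\ne0}\nu_t
\Bigl(q(t)-\frac{g(t)^2}{v(t)}\Bigr).$$
By the first claim the terms with $q$ cancel.
\end{proof}

For $a\in(0,2)$ we have
\begin{equation}\label{spec}
|t|^a=c_a\int_0^\infty\frac{1-\cos tx}{x^{1+a}}\,dx,\qquad c_a=\frac2\pi\Gamma(1+a)\sin\frac{\pi a}2 .
\end{equation}
In the next proof one fBm is evaluated at the point where a coupled one is largest. This is the idea
of \cite{Bis}.

\begin{lem}\label{L2}
Let $a,\alpha\in(0,2)$, $q=(a+\alpha)/2$ and $\rho=\sqrt{c_ac_\alpha}/c_q$. For all $\delta>0$
$$\HH_a\ge\rho^{2/a}\,\delta^{-1}\,\pk{V_\alpha(t)\le|t|^q,\ t\in\delta\Z}.$$
\end{lem}

\begin{proof}
Using the same two independent Brownian motions $B,B'$ for $b=a$ and $b=\alpha$, set
$$V_b(t)=\sqrt{c_b}\int_0^\infty x^{-(1+b)/2}\bigl((\cos tx-1)\,dB(x)+\sin tx\,dB'(x)\bigr).$$
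By \eqref{spec}, $\Cov(V_a(t),V_\alpha(s))=h(t)+h(s)-h(t-s)$ with $h(t)=\rho|t|^q$. Let
$Z(t)=e^{V_a(t)-|t|^a}$, and let $\tau$ maximise $V_\alpha-h$ on $G=[0,T]\cap\delta\Z$. By tilting,
$$\E{\sup_{[0,T]}Z}\ge\sum_{t\in G}\E{Z(t);\tau=t}
=\sum_{t\in G}\pk{V_\alpha(s)-V_\alpha(t)\le h(s-t),\ s\in G}.$$
Hence $\HH_a\ge\delta^{-1}\pk{V_\alpha\le h\text{ on }\delta\Z}$. Replace $\delta$ by
$\rho^{-2/a}\delta$ and use self-similarity.
\end{proof}

For Brownian motion the probability in Lemma \ref{L2} can be bounded in closed form. In logarithmic
time, all power barriers become the same barrier for Ornstein--Uhlenbeck processes of different speeds.
We compare with the speed that corresponds to the linear barrier. The entropy calculation is of the
kind used in stochastic mechanics, see \cite{GM}.

\begin{lem}\label{L3}
Let $\alpha>0$, $q=(1+\alpha)/2$ and $P_\delta=\pk{V_1(k\delta)\le(k\delta)^q,\ k\ge1}$. Then
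$$\limsup_{\delta\downarrow0}\delta^{-1/2}P_\delta\ge\exp\left(\frac{\gE}4\Bigl(\frac1\alpha-\alpha\Bigr)\right).$$
\end{lem}

\begin{proof}
{\it Reduction to a killed diffusion.} Put $b=t^{\alpha/2}/\sqrt2$ and $u=\ln b$. As a function of $u$,
$V_1(t)/\sqrt{2t}$ is an Ornstein--Uhlenbeck process with generator $\alpha^{-1}\LL$, where
$\LL=\partial_z^2-z\partial_z$. The barrier $t^q$ becomes $b=e^u$. Fix $\eta>0$ and let $b_0,u_0$
correspond to $t=\eta$. Let $S(z)$ be the probability that this process, started from $z$ at time $u_0$,
never meets the barrier. Note that $S$ is non-increasing.

Take $\delta=\eta/n$. The event $\{V_1(k\delta)\le0,\ k\le n\}$ has probability
$\binom{2n}n4^{-n}\sim(\pi n)^{-1/2}$. Given this event, $-V_1(\eta)/\sqrt{2\eta}$ converges in law to
the density $ye^{-y^2/2}$, $y>0$, see \cite{Bol}. By the Markov property and the monotonicity of $S$,
\begin{equation}\label{keta}
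\limsup_{\delta\downarrow0}\delta^{-1/2}P_\delta\ge k_\eta:=\sqrt{2/\eta}\int_0^\infty y\varphi(y)S(b_0-y)\,dy .
\end{equation}
Let $f(u,z)\varphi(z)$ be the density at time $u$ of the process killed at the barrier, with initial
condition
$$f(u_0,z)=\sqrt{2/\eta}\,(b_0-z)e^{b_0z-b_0^2/2},\qquad z<b_0 .$$
Then $\int f(u,z)\varphi(z)dz\to k_\eta$ as $u\to\infty$. By reversibility, $f$ is the bounded solution
of $\partial_uf=\alpha^{-1}\LL f$ in $\{z<e^u\}$ with this initial value and zero boundary value. In
the variable $ze^{-u/\alpha}$ this is a time-changed heat equation in a domain with smooth boundary.
Hence $f$ is continuous, and for $u>u_0$ it is smooth up to the boundary, with $f_z,f_{zz}$ bounded
locally uniformly in $u$.

{\it A monotone quantity.} For $z<b=e^u$ define
$$F=1-z/b,\qquad G=1-e^{-2b(b-z)},\qquad P=F_z/F,\qquad Q=G_z/G .$$
One checks that $\partial_uF=\LL F$, $\partial_uG=-\LL G$ and $G\varphi=\varphi(z)-\varphi(z-2b)$. The
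last identity shows that $\varrho=FG\varphi$ is a probability density on $(-\infty,b)$. Write
$\av{\cdot}$ for the integral against $\varrho$. Then
\begin{equation}\label{PQ}
\av{PQ}=\int_{-\infty}^b2\varphi(z-2b)\,dz=2\Psi(b),\qquad
\partial_u\varrho=\partial_z\bigl(\varrho(P-Q)\bigr).
\end{equation}
Fix $\ve>0$ and let $(w,\kappa)$ be one of $(F,1)$, $(G,-1)$, $(f+\ve,1/\alpha)$. In each case
$\partial_uw=\kappa\LL w$. With $l=w_z/w$, integration by parts gives
$$\frac d{du}\av{\ln w}=\av{(Q-P)l}+\kappa\av{l^2-(P+Q)l}.$$
There are no boundary terms, because $\varrho$ vanishes quadratically at $b$, while $P,Q,l$ are
$O(1/(b-z))$ there. The first two choices give
$$\frac d{du}\av{\ln F}=-\av{P^2},\qquad\frac d{du}\av{\ln G}=\av{Q^2}.$$
For the third, minimise over $l$ pointwise. With $A=(1-\alpha)^2/(4\alpha)$ and \eqref{PQ},
\begin{align*}
\frac d{du}\av{\ln(f+\ve)}&\ge-\frac1{4\alpha}\av{\bigl((\alpha-1)Q-(\alpha+1)P\bigr)^2}\\
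&=-A\av{Q^2}-(1+A)\av{P^2}+(\alpha-1/\alpha)\Psi(b).
\end{align*}
Consequently the following function is non-decreasing on $[u_0,\infty)$:
$$\Xi_\ve(u)=\av{\ln\frac{f+\ve}F+A\ln\frac GF}+\Bigl(\alpha-\frac1\alpha\Bigr)\int_b^\infty\frac{\Psi(x)}x\,dx .$$

{\it The two ends.} As $u\to\infty$, both $\av{\ln F}$ and $\av{\ln G}$ tend to $0$ by dominated
convergence. Jensen's inequality gives
$\av{\ln(f+\ve)}\le\ln(\ve+\int f\varphi\,dz)+\av{\ln(FG)}$. Thus
$\ln(k_\eta+\ve)\ge\Xi_\ve(u_0)\ge\Xi_0(u_0)$, and so $\ln k_\eta\ge\Xi_0(u_0)$.

Now let $\eta\downarrow0$, and put $\beta=\ln(\sqrt2b_0)=\frac\alpha2\ln\eta$. At $u=u_0$ we have
$\varrho\le2(b_0-z)^2\varphi$ and, with $y=2b_0(b_0-z)$,
$$\ln\frac fF=\Bigl(1-\frac1\alpha\Bigr)\beta+b_0z-\frac{b_0^2}2,\qquad
\ln\frac GF=2\beta+\ln\frac{1-e^{-y}}y .$$
The last logarithm lies in $[-y,0]$. Since $\int\ln|x|\,\varphi(x)dx=-(\gE+\ln2)/2$, we also have
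$\int_{b_0}^\infty\Psi(x)dx/x=-\beta/2-\gE/4+o(1)$. Hence
$$\Xi_0(u_0)=\Bigl(1-\frac1\alpha+2A-\frac\alpha2+\frac1{2\alpha}\Bigr)\beta
+\frac{\gE}4\Bigl(\frac1\alpha-\alpha\Bigr)+o(1).$$
The coefficient of $\beta$ is zero, and \eqref{keta} completes the proof.
\end{proof}

The last lemma removes distant constraints, uniformly in the grid. For $\ell\in[1,\infty]$ let
$$p_\ell(q)=\pk{V_\alpha(t)\le|t|^q,\ t\in\delta\Z,\ |t|\le\ell}.$$

\begin{lem}\label{L4}
Let $J\subset(0,2)$ be compact. There is $C$ such that $p_\infty(q)\ge(1-C\ell^{-10})p_\ell(q)$ for all
$\alpha\in J$, $q\ge3\alpha/4$, $\ell\ge1$ and $\delta\in(0,1]$.
\end{lem}

\begin{proof}
Let $K$ be the event defining $p_\ell(q)$, and $m(t)=\E{V_\alpha(t)\mid K}$. Gaussian integration by
parts gives $m(t)=-\sum_{s\neq0}\mu_s\Cov(V_\alpha(t),V_\alpha(s))$. Here $\mu_s\ge0$ is the derivative of
$\ln\pk K$ with respect to the height of the barrier at $s$, and $\mu_s=\mu_{-s}$ by symmetry. By
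\eqref{spec},
$$\Cov\bigl(V_\alpha(t),V_\alpha(s)+V_\alpha(-s)\bigr)
=2c_\alpha\int_0^\infty\frac{(1-\cos tx)(1-\cos sx)}{x^{1+\alpha}}\,dx\ge0 .$$
Hence $m\le0$. Let $\Phi(x)=\sup(x(t)-|t|^q+1)_+$, the supremum being over $t\in\delta\Z$ with
$|t|>\ell$. If $V_\alpha$ exceeds the barrier at such a point, then $\Phi(V_\alpha-m)\ge1$. Applying
{\bf F3} to finite sets of points and passing to the limit, we get
$$1-\frac{p_\infty(q)}{p_\ell(q)}\le\E{\Phi(V_\alpha)}
\le\E{\sup_{|t|>\ell}\bigl(V_\alpha(t)-|t|^{3\alpha/4}+1\bigr)_+}.$$
Borell's inequality on unit intervals bounds the right-hand side by $Ce^{-c\ell^{\alpha/2}}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By {\bf F1} and a change of scale we may take $\delta=1$. Let $N=2n\ge4$, identify $\Z_N$ with
$\{-n+1,\dots,n\}$, and let $\omega(j)$ be the distance from $j$ to $N\Z$. For $v\in\mathcal V$ set
$$v^{(n)}(k)=\frac1N\sum_{j\in\Z_N}v\bigl(\omega(j+k)-\omega(j)\bigr)+\frac1n\mathbb I\{k\ne0\}.$$
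The first term is the variogram of $N^{-1/2}\sum_jV^{[j]}(\omega(j+\cdot))$, where the $V^{[j]}$ are
independent copies of $V$. Its coefficients are therefore non-negative, and the second term makes
$v^{(n)}$ non-degenerate. Clearly $v^{(n)}(k)\to v(k)$ for fixed $k$.

A variogram with a zero other than $0$ is periodic. So $c|k|^a\le v(k)\le Ck^2$ on $\Z$ for some
$a>0$. For $0<k\le n$ and $-k/4\le j\le n-3k/4$ we have $\omega(j+k)-\omega(j)\ge k/2$, and there are at
least $N/8$ such $j$. Therefore, uniformly in $n$ and $s\in[0,1]$,
\begin{equation}\label{unif}
c|k|^a\le v_s^{(n)}(k)\le Ck^2,\qquad k\in\Z_N .
\end{equation}
By \eqref{unif} and the union bound, the constraints with large $|k|$ are negligible uniformly in $n$.
Thus \eqref{disc} gives
$$\Lambda_n(s):=\ln\theta(v_s^{(n)})\to\ln\HH^1(v_s).$$
Moreover $\theta(v_s^{(n)})\ge c$ by \eqref{unif} and \v{S}id\'ak's inequality \cite{Sid}, which states
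that $\pk{|V|\le v}\ge\prod_k\pk{|V(k)|\le v(k)}$. Since $v\mapsto v^{(n)}$ is affine, Lemma \ref{L1}
and the chain rule yield
\begin{align*}
\Lambda_n''(s)&\le\frac1{\theta(v_s^{(n)})}\sum_{k\ne0}\nu_k
\frac{v_0^{(n)}(k)v_1^{(n)}(k)-v_*^{(n)}(k)^2}{v_s^{(n)}(k)}\\
&\le C\sum_{k\ne0}e^{-c|k|^a}\bigl(v_0^{(n)}(k)v_1^{(n)}(k)-v_*^{(n)}(k)^2\bigr)_+=:\ve_n .
\end{align*}
As $v_0v_1\le v_*^2$, dominated convergence gives $\ve_n\to0$. Hence $\ln\HH^1(v_s)$ is the limit of
the concave functions $\Lambda_n(s)-\ve_ns^2/2$. \qed

\subsection{Proof of Theorem \ref{T2}}
{\it Lower bound.} Apply Lemma \ref{L2} with $(\alpha,1)$ in place of $(a,\alpha)$. The two halves of
$V_1$ are independent, so $\HH_\alpha\ge\rho^{2/\alpha}\delta^{-1}P_\delta^2$. Lemma \ref{L3} and
$2\sin^2(\pi(1+\alpha)/4)=1+\sin(\pi\alpha/2)$ give $\HH_\alpha\ge L(\alpha)$.

{\it Upper bound.} Fix $\mu,\delta>0$, and apply the preceding proof with
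$$v_0(t)=\mu|\delta t|,\qquad v_1(t)=|\delta t|^\alpha,\qquad v_*(t)=\sqrt\mu\,|\delta t|^{(1+\alpha)/2}.$$
By Taylor's formula and Lemma \ref{L1},
$$\Lambda_n(1)\le\Lambda_n(0)+\frac1{\theta(v_0^{(n)})}\sum_{k\ne0}\nu_k\bigl(v_*^{(n)}(k)-v_0^{(n)}(k)\bigr)+\ve_n,$$
where $\nu_k$ is computed for $v=v_0^{(n)}$. Given $V(k)=v(k)$, the variable $V(j)-v(j)$ has mean at
most $(v(k)-v(j))/2$ and variance at most $2v(j)$. So, by \eqref{unif}, the conditional probability in
\eqref{nu} converges to its analogue for the two-sided random walk $V-v_0$ on $\Z$. For this walk the
parts outside the segment between $0$ and $k$ contribute $\HH^1(v_0)$, by \eqref{disc}. The bridge
between $0$ and $k$ is independent of them. It is non-positive with probability $1/|k|$, since exactly
one cyclic shift of its increments has this property. Dominated convergence now gives
$$\ln\HH^\delta(|\cdot|^\alpha)\le\ln\HH^\delta(\mu|\cdot|)
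+\frac\delta{\sqrt\pi}\sum_{t\in\delta\Z,\,t>0}e^{-\mu t/4}\bigl(t^{\alpha/2-1}-\sqrt\mu\,t^{-1/2}\bigr).$$
Let $\delta\downarrow0$ and use {\bf F1} and $\HH(\mu|\cdot|)=\mu$. We obtain
$$\ln\HH_\alpha\le\ln\mu+\frac{\Gamma(\alpha/2)}{\sqrt\pi}\Bigl(\frac4\mu\Bigr)^{\alpha/2}-2 .$$
The choice $(\mu/4)^{\alpha/2}=\Gamma(1+\alpha/2)/\sqrt\pi$ gives $\HH_\alpha\le U(\alpha)$. \qed

\subsection{Proof of Theorem \ref{T3}}
The functions $L,U$ are smooth and $L(1)=U(1)=1$. Let $\psi=\Gamma'/\Gamma$. Then
$U'(1)=\psi(3/2)-2+2\ln2=-\gE$. In Lemma \ref{L2} we have $\rho=1+O((a-\alpha)^2)$, and so
$L'(1)=-\gE$ as well. Thus \eqref{drw} follows from Theorem \ref{T2}.

Fix a compact interval $J\subset(0,2)$. We show that, uniformly for $\alpha\in J$ and small $\ve>0$,
\begin{equation}\label{second}
\bigl|\ln\HH_{\alpha+\ve}+\ln\HH_{\alpha-\ve}-2\ln\HH_\alpha\bigr|\le C\ve^{3/2}.
\end{equation}
This suffices. Indeed, the quotients $d_\ve(\alpha)=(\ln\HH_{\alpha+\ve}-\ln\HH_\alpha)/\ve$ are
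continuous by \cite{Deb}, and \eqref{second} gives $|d_{2\ve}-d_\ve|\le C\sqrt\ve$ locally uniformly.
Hence $d_{2^{-n}}$ converges locally uniformly to a continuous function. On integrating, we see that
$\ln\HH_\alpha$ is a primitive of it. Below $\ell=\ve^{-1/5}$, so that $\ell^{-10}=\ve^2$.

{\it Lower bound in \eqref{second}.} Lemmas \ref{L2} and \ref{L4} give
$$\HH_{\alpha\pm\ve}\ge(1-C\ve^2)\,\delta^{-1}p_\ell(\alpha\pm\ve/2).$$
Let $\chi$ be smooth and compactly supported with $\chi=1$ on $[-1,1]$, and set
$\phi(t)=\frac\ve2|t|^\alpha\ln|t|\,\chi(t/\ell)$. Then $|t|^{\alpha\pm\ve/2}\ge|t|^\alpha\pm\phi(t)$
for $|t|\le\ell$. By \eqref{spec}, the squared Cameron--Martin norm $\|\phi\|^2$ for $V_\alpha$ is a
constant multiple of $\int|\hat\phi(x)|^2|x|^{1+\alpha}dx$. The Fourier transforms of
$|t|^\alpha\chi(t)$ and $|t|^\alpha\ln|t|\,\chi(t)$ are $O(|x|^{-1-\alpha}\ln|x|)$ at infinity. Scaling
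therefore gives
$$\|\phi\|^2\le C\ve^2\ell^\alpha(1+\ln\ell)^2\le C\ve^{3/2}.$$
For every measurable set $K$ of paths, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
$$\pk{V_\alpha+\phi\in K}\pk{V_\alpha-\phi\in K}\ge e^{-\|\phi\|^2}\pk{V_\alpha\in K}^2 .$$
Hence $p_\ell(\alpha+\ve/2)p_\ell(\alpha-\ve/2)\ge e^{-C\ve^{3/2}}p_\infty(\alpha)^2$. Using
\eqref{disc} and letting $\delta\downarrow0$, we get
$\HH_{\alpha+\ve}\HH_{\alpha-\ve}\ge(1-C\ve^{3/2})\HH_\alpha^2$.

{\it Upper bound in \eqref{second}.} By Theorem \ref{T1},
$$\HH_{\alpha+\ve}\HH_{\alpha-\ve}\le\HH(\bar v)^2,\qquad\bar v(t)=|t|^\alpha\cosh(\ve\ln|t|).$$
Put $T=\ve^{-2}$. Considering $t\le\ve^{32/\alpha}$ and $t>\ve^{32/\alpha}$ separately, we find
$$\bar v(t)\le(1+\ve^{3/2})t^\alpha+\ve^8t^{\alpha/2},\qquad t\in[0,T].$$
The right-hand side is the variogram of a sum of two independent fBm's. With
$T'=(1+\ve^{3/2})^{1/\alpha}T$, {\bf F2} and self-similarity give
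$$T\HH(\bar v)\le\HH(\bar v,T)\le\HH(|\cdot|^\alpha,T')\,\E{\exp\Bigl(\ve^3\sup_{[0,1]}V_{\alpha/2}\Bigr)}.$$
The last factor is $1+O(\ve^3)$. To bound the other one, sum \eqref{tilt} over
$G=[0,T']\cap\delta\Z$. A point at distance at least $\ell$ from both ends contributes at most
$p_\ell(\alpha)\le(1+C\ve^2)\delta\HH_\alpha$, by Lemma \ref{L4} and \eqref{disc}. The other points
together contribute at most $2\HH(|\cdot|^\alpha,\ell)\le C\ell$. Letting $\delta\downarrow0$,
$$\HH(|\cdot|^\alpha,T')\le(1+C\ve^2)T'\HH_\alpha+C\ell .$$
Since $\ell/T=\ve^{9/5}$ and $\HH_\alpha\ge c$ on $J$, we conclude that
$\HH(\bar v)\le(1+C\ve^{3/2})\HH_\alpha$. \qed

\subsection{Proof of Theorem \ref{T4}}
Let $\alpha=2-\ve\ge3/2$, $r=\sqrt\ve$, $\delta=r^{2/\alpha}$ and $V=V_\alpha$. For $s\ge0$ write
$V(s)=w(s)V(1)+\beta(s)$ with $w(s)=(s^\alpha+1-|s-1|^\alpha)/2$, so that $\beta$ is independent of
$\xi=V(1)-r$. By self-similarity we may take
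$$\ln Z(\delta s)=r\bigl(w(s)\xi+\beta(s)-ru(s)\bigr),\qquad u(s)=s^\alpha-w(s).$$
We have
\begin{equation}\label{two}
\E{(e^{r\xi}-1)_+}=\E{(1-e^{r\xi})_+}=1-2\Psi(r/\sqrt2)=r/\sqrt\pi+O(r^3).
\end{equation}
It suffices to prove that $\delta\HH_\alpha=r/\sqrt\pi+O(r^3)$, because
$r/\delta=\exp(\frac\ve{2\alpha}\ln\frac1\ve)$.

On $[0,1]$ we have $w'\ge\alpha/2$. Hence for $0\le s<s+d\le1$
\begin{equation}\label{var}
\Var\bigl(V(s+d)-V(s)-dV(1)\bigr)\le2(d^\alpha-d^2+\ve d^2)\le2r^2d^\alpha\bigl(1+\ln(1/d)\bigr).
\end{equation}

{\it Upper bound.} Note that
$\sup_{[0,n\delta]}Z\le1+\sum_{k=0}^{n-1}\bigl(\sup_{[k\delta,(k+1)\delta]}Z-Z(k\delta)\bigr)$. By tilting
all summands have the same mean, so $\delta\HH_\alpha\le\mathbb E\{\sup_{[0,\delta]}Z\}-1$.

By \eqref{var}, $\Var(\beta(s+d)-\beta(s))\le Cr^2d^{7/5}$. So the H\"older seminorm of order $2/3$ of
$\beta/r-u$ on $[0,1]$, which we call $K$, has Gaussian tails uniformly in $\ve$. It is independent of
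$\xi$. Let $m=\min(s,1-s)$. Then $w(s)\xi\le\xi_+-m|\xi|/2$, and $\beta$ and $u$ vanish at $0$ and $1$.
Hence $\sup_{[0,\delta]}\ln Z\le r\xi_++rD$, where
$$D=\sup_{0\le m\le1}\bigl(rKm^{2/3}-m|\xi|/2\bigr)\le\min\bigl(rK,\,4r^3K^3/\xi^2\bigr).$$
The Lebesgue integral of the last bound over $\xi\in\R$ is $8r^2K^2$. The density of $\xi$ times
$e^{r\xi_+}$ is uniformly bounded. Therefore
$$\E{\sup_{[0,\delta]}Z}-\E{e^{r\xi_+}}\le\E{e^{r\xi_+}e^{r^2K}rD}\le Cr^3,$$
and \eqref{two} gives the upper bound.

{\it Lower bound.} Write
$\max_{0\le k\le n}Z(k\delta)=\sum_{j=0}^n\bigl(Z(j\delta)-\max_{j<k\le n}Z(k\delta)\bigr)_+$, an empty
maximum being $0$, and tilt. Since $x\mapsto(1-e^x)_+$ is $1$-Lipschitz, we obtain
\begin{align*}
\delta\HH_\alpha&\ge\E{\Bigl(1-\sup_{k\ge1}Z(k\delta)\Bigr)_+}\\
&\ge\E{(1-e^{r\xi})_+}-r\sum_{k\ge2}\E{\bigl((w(k)-1)\xi+\beta(k)-ru(k)\bigr)_+;\,\xi<0}.
\end{align*}
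For $k\ge2$ we have $w(k)\ge\sqrt2$ and $u(k)\ge k^{3/2}/2$. By \eqref{var} with $s=0$, $d=1/k$ and
scaling, $\Var(\beta(k))\le\Var(V(k)-kV(1))\le2r^2k^2(1+\ln k)$. Integrating first over $\xi$, we bound
the $k$-th summand by
$$C\,\E{(\beta(k)-rk^{3/2}/2)_+^2}\le Cr^2k^2(1+\ln k)\exp\Bigl(-\frac k{16(1+\ln k)}\Bigr).$$
The sum is thus $O(r^2)$, and \eqref{two} completes the proof. \qed

\subsection{Proof of Theorem \ref{T5}}
Since $1/\Gamma(1/(2-\ve))=\pi^{-1/2}+O(\ve)$, Theorem \ref{T4} gives the claim near $2$. For the
remaining $\alpha$, put $q=(1+\alpha)/2$. By Theorem \ref{T2} it suffices to prove the positivity of
$$\Delta(\alpha)=\alpha\ln\bigl(L(\alpha)\Gamma(1/\alpha)\bigr)
=\ln\frac{c_\alpha c_1}{c_q^2}+\frac{\gE}2(1-\alpha^2)+\alpha\ln\Gamma(1/\alpha).$$
We have $\Delta(1)=\Delta'(1)=0$ and
$$\Delta''(\alpha)=\psi'(1+\alpha)-\frac{\psi'(1+q)}2-\frac{\pi^2}{4\sin^2(\pi\alpha/2)}
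+\frac{\pi^2}{8\sin^2(\pi q/2)}-\gE+\frac{\psi'(1/\alpha)}{\alpha^3}.$$
The function
$$S(\alpha)=\frac{\pi^2}{4\sin^2(\pi\alpha/2)}-\frac1{\alpha^2}=\sum_{n\ne0}\frac1{(\alpha-2n)^2}$$
is even and convex on $(-2,2)$, hence increasing on $(0,2)$. The standard bound
$\psi'(x)>x^{-1}+x^{-2}/2+x^{-3}/6-x^{-5}/30$ gives
\begin{equation}\label{dd}
\Delta''(\alpha)\ge\Bigl(\psi'(1+\alpha)-\frac{\psi'(1+q)}2\Bigr)+\frac1{2\alpha}-\frac{\alpha^2}{30}
-S(\alpha)+\frac16+\frac{\pi^2}8-\gE .
\end{equation}
At $\alpha=1$ the right-hand side equals $17/15-\pi^2/24-\gE>0.144$.

If $\alpha<1$, then $q>\alpha$, and since $\psi'$ decreases the bracket is at least $\psi'(2)/2$. So
each term in \eqref{dd} is at least its value at $1$. Thus $\Delta''>0$, and $\Delta>0$ on $(0,1)$.

Let $\alpha=1+x$ with $0<x\le0.1$. As $\psi'$ is convex and $\psi''(2)>-0.41$, the bracket is at least
$\psi'(2)/2-0.41x$. Further, $1/(2\alpha)\ge1/2-x/2$ and $\alpha^2/30\le1/30+0.07x$. Finally
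$S(\alpha)\le S(1)+2.4x$ by convexity, because $S(1)>1.467$ and $S(1.1)<1.703$. Hence
$\Delta''(1+x)\ge0.144-3.38x$, and $\Delta(1+x)\ge x^2(0.072-0.57x)>0$. \qed

\subsection{Proof of Proposition \ref{P1}}
Let $M(\lambda)=\sup_{t\in\R}(V_\alpha(t)-\lambda|t|^\alpha)$ and $M=M(1)$. Let $\tau$ be the almost
surely unique point where $M$ is attained, and put $S_0=\int_\R Z(t)dt$. By self-similarity
$\E{M(\lambda)}=\E M/\lambda<\infty$. Moreover $M(\lambda)\ge M-(\lambda-1)|\tau|^\alpha$ for all
$\lambda>0$. Taking expectations and letting $\lambda\to1$ from both sides gives $\E{|\tau|^\alpha}=\E M$.

By \cite{DY} we have $\HH_\alpha=\E{e^M/S_0}$. By tilting,
$$\E{S_0e^{-|\tau|^\alpha}}=\int_\R\E{e^{-|\tau+t|^\alpha}}dt=\frac{2\Gamma(1/\alpha)}\alpha .$$
Jensen's inequality, applied to these two expectations, yields
$$\ln\HH_\alpha+\ln\frac{2\Gamma(1/\alpha)}\alpha\ge\E{M-|\tau|^\alpha}=0,$$
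which is the claim. \qed

\end{document}
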